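\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remas}[theorem]{Remarks}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\id}{\mathbf 1}
\newcommand{\n}{\mathbf n}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cW}{\mathcal W}
\newcommand{\veps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Large order behavior of the van der Waals--London series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The interaction energy of two neutral atoms at distance $R$ has an asymptotic expansion $-\sum_n C_nR^{-n}$, whose first term is the van der Waals--London law. For two hydrogen atoms we prove
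\[
C_n\sim(-1)^n\,\frac{65e-176}{64\pi}\,\frac{(n+2)!}{2^n},\qquad n\to\infty .
\]
We also find the singularity of the Borel transform on the positive axis. Hence the series diverges and is not Borel summable. Results of this kind were known for the one--electron ion $\mathrm H_2^+$, where the variables separate. For many--electron atoms we prove a factorial bound on $C_n$, whose rate is given by the ionization energy and is sharp for hydrogen, and we show that the suitably truncated series has an exponentially small error.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two neutral atoms attract each other at large distance because their charge fluctuations become correlated. This van der Waals--London force binds noble gas crystals and governs collisions of cold atoms. In practice it is described by a series $-C_6R^{-6}-C_8R^{-8}-\cdots$, whose coefficients are computed from the isolated atoms. For hydrogen they are tabulated to high order \cite{MB}.

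The rigorous theory deals with finitely many terms of this series. Lieb and Thirring \cite{LT} proved an upper bound of order $-R^{-6}$. Anapolitanos and Sigal \cite{AS} obtained the leading coefficient. Barbaroux, Hartig, Hundertmark and Vugalter \cite{BHHV} computed all terms up to order $R^{-9}$, also for pseudo--relativistic electrons. That the whole series is asymptotic goes back to Ahlrichs \cite{Ah} and to Morgan and Simon \cite{MS}.

Much less is known about its behavior at large order. The series is generally held to be neither convergent nor Borel summable, see \cite{MS} and the introduction of \cite{BHHV}. The part which is of second order in the interaction was shown to diverge by Dalgarno and Lewis \cite{DL} for a hydrogen atom and a proton, and by Young \cite{Y} for two hydrogen atoms. This does not decide the question, since more and more orders of the interaction enter $C_n$ as $n$ grows, and they have different signs.

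For the ion $\mathrm H_2^+$, Morgan and Simon observed factorial growth numerically. Br\'ezin and Zinn-Justin \cite{BZ} predicted the law $e^{-2}(n+1)!\,2^{-n}$, and Graffi, Grecchi, Harrell and Silverstone \cite{GGHS} proved it. Their theorem is an analogue of the Bender--Wu formula \cite{BW,HS}. Its proof rests on the separation of variables, which is not available for two electrons. To our knowledge, even the divergence of the full series has not been proved for any pair of neutral atoms. In this paper we determine the large order behavior for two hydrogen atoms.

Consider fixed nuclei of integer charges $Z_A$, $Z_B$ at $0$ and $R\omega$, where $\omega\in S^2$, and $N=Z_A+Z_B$ electrons. In atomic units the Hamiltonian is
\begin{equation}\label{H}
H(R)=\sum_{i=1}^N\Big(-\frac{\Delta_i}2-\frac{Z_A}{|p_i|}-\frac{Z_B}{|p_i-R\omega|}\Big)+\sum_{i<k}\frac1{|p_i-p_k|}+\frac{Z_AZ_B}R ,
\end{equation}
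acting on $\bigwedge^NL^2(\R^3;\mathbb C^2)$. Let $E(R)$ be its ground state energy. We denote the Hamiltonians of the neutral atoms by $H_A$, $H_B$, their ground state energies by $E_A$, $E_B$, and their first ionization energies by $I_A,I_B>0$. The van der Waals coefficients are defined by the asymptotic expansion
\begin{equation}\label{series}
E(R)-E_A-E_B\sim-\sum_{n}C_nR^{-n},\qquad R\to\infty .
\end{equation}

\subsection{The hydrogen molecule}

Our main result is the following.

\begin{theorem}[Large order behavior]\label{thm1}
Let $Z_A=Z_B=1$. Then
\[
\lim_{n\to\infty}\frac{(-2)^n\,C_n}{(n+2)!}=\frac{65e-176}{64\pi}=0.003423\ldots
\]
In particular, the series \eqref{series} diverges for every $R$.
\end{theorem}

It follows that the Borel transform $\mathcal B(s)=\sum_nC_ns^{n-1}/(n-1)!$ has radius of convergence $2$, with its strongest singularity at $s=-2$. Such a singularity would not prevent Borel summation. There is, however, a weaker one on the positive axis.

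\begin{theorem}[Failure of Borel summability]\label{thm2}
Let $Z_A=Z_B=1$. Then
\[
\lim_{s\uparrow2}\,(2-s)^2\,\mathcal B(s)=\frac1\pi\int_0^{1/2}\frac{e^{-2\nu}}{1-\nu}\,d\nu>0 .
\]
Hence the Borel integral $\int_0^\infty e^{-sR}\mathcal B(s)\,ds$ diverges at $s=2$ for every $R$.
\end{theorem}

\begin{remas}
\begin{itemize}
\item The signs of $C_n$ eventually alternate. Replacing $R$ by $-R$ in the multipole series reverses the sign of the interaction. Thus the leading growth reflects the attraction between the electron and the positron in the hydrogen--antihydrogen system.
\item For $\mathrm H_2^+$ the leading growth is given by the square of the exchange splitting \cite{BZ,GGHS}. For $\mathrm H_2$ this rule would give the rate $n!\,4^{-n}$, since the splitting decays like $e^{-2R}$ up to a power \cite{HF}. The growth is faster because the two electrons can meet on the segment between the nuclei. Both constants above are integrals over the position $\nu$ of the meeting point.
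\end{itemize}
\end{remas}

\textbf{Strategy of the proof.} We switch off the interaction when the distances of the electrons from their nuclei add up to more than $L$. The resulting eigenvalue is holomorphic outside a circle $|R|\approx L$. Its derivative in $L$ is of size $e^{-2L}$, and $C_n$ is an integral over $L$ of a Laurent coefficient of this derivative. The main contribution comes from $L\approx n/2$.

The Feynman--Kac formula expresses the derivative through paths which start far from the nuclei and return along almost straight lines. For each fixed path we average over the direction $\omega$ of the molecular axis and move this average into the complex sphere. This shows that only the points $R\approx\pm L$ of the circle matter.

Near these points the amplitude factorizes. One factor is the exponential of the interaction along straight lines, as in the work of Gor'kov and Pitaevskii \cite{GP} and of Herring and Flicker \cite{HF} on the exchange energy. The other describes the collision, and we compute it from the parabolic solutions of the Coulomb problem.

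\subsection{Extension to many--electron atoms}

The truncation also gives bounds for general atoms. We use two conditions of the same kind as those in \cite{AS,BHHV}. Both hold for hydrogen.

\smallskip
\noindent 1) Every non-neutral distribution of the $N$ electrons over the two isolated nuclei has energy strictly larger than $E_A+E_B$.

\noindent 2) The ground state spaces of $H_A$ and $H_B$ are irreducible under spin rotations.

\begin{theorem}[Exponentially accurate expansion]\label{thm3}
Assume Conditions 1) and 2), and let $\kappa=\sqrt{2\min\{I_A,I_B\}}$. For every $\beta<\kappa$ there is a constant $C$ such that for all $n$ and all large $R$
\[
|C_n|\le C\,\frac{n!}{(2\beta)^n},\qquad
\Big|E(R)-E_A-E_B+\sum_{n\le2\kappa R}\frac{C_n}{R^n}\Big|\le Ce^{-2\beta R}.
\]
\end{theorem}

For hydrogen $\kappa=1$, so by Theorem~\ref{thm1} the bound on $C_n$ fails for $\beta>\kappa$. We do not prove divergence for other atoms, and we do not treat the pseudo--relativistic kinetic energy.

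The paper is organized as follows. In Section~\ref{s2} we introduce the truncated interaction and prove exponential decay. Section~\ref{s3} contains the estimates along paths. Theorems~\ref{thm1} and \ref{thm2} are proved in Section~\ref{s4}. Theorem~\ref{thm3} is proved in Section~\ref{s5}, which relies only on Section~\ref{s2}. The collision problem is solved in Appendix~\ref{app}. The letters $C,c$ denote positive constants which may change from line to line.

\section{The truncated interaction and exponential decay}\label{s2}

Assign $Z_A$ electrons to the first nucleus, with positions $x_i$, and $Z_B$ electrons to the second, with positions $R\omega-y_j$. On the tensor product of the two atomic Hilbert spaces, $H(R)-E_A-E_B$ becomes $H_0+W$. Here $H_0=H_A+H_B-E_A-E_B$ and
\[
W=\sum_{i,j}\big(w(x_i+y_j)-w(x_i)-w(y_j)+w(0)\big),\qquad w(u)=\frac1{|R\omega-u|}.
\]
We extend $w$ to complex $R$ with $|R|>|u|$ by the Legendre series
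\begin{equation}\label{w}
w(u)=\sum_{l\ge0}\frac{|u|^lP_l(\omega\cdot u/|u|)}{R^{l+1}},\qquad |w(u)|\le\frac1{|R|-|u|}.
\end{equation}
Let $\varrho=\max_i|x_i|+\max_j|y_j|$ and let $\tau_0$ be a large constant. For $L\ge0$ and $|R|>L+\tau_0-1$ we set
\[
H_L(R)=H_0+W\id_{\{\varrho<L\}} .
\]
The perturbation has norm at most $C/\tau_0$, and it commutes with the spin rotations of each atom. By Condition 2) and analytic perturbation theory \cite{K}, $H_L(R)$ has exactly one eigenvalue $E_L(R)$ near zero. It is holomorphic in $R$, vanishes at infinity and does not depend on $\omega$. We write
\[
E_L(R)=-\sum_{n\ge1}C_{n,L}R^{-n}.
\]

\begin{lem}\label{decay}
Let $\beta<\kappa$ and let $\tau_0$ be large enough. Then all normalized eigenfunctions $\psi$ for $E_L(R)$ satisfy $\|e^{\beta\varrho}\psi\|\le C$, uniformly in $L$ and $R$. Moreover,
\begin{equation}\label{incr}
|C_{n,L+1}-C_{n,L}|\le C\,(L+1+\tau_0)^ne^{-2\beta L}.
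\end{equation}
\end{lem}

\begin{proof}
We use Agmon's method \cite{Ag}. Let $m_A=\max_i|x_i|$ and $m_B=\max_j|y_j|$. Given $\veps>0$, the HVZ theorem in Persson's form and the IMS formula yield
\[
H_A-E_A\ge(I_A-\veps)\id_{\{m_A>r_0\}}-\veps
\]
for large $r_0$, and the same holds for $B$. Put $F=\beta(m_A-r_0)_++\beta(m_B-r_0)_+$. Since $\beta^2/2<I_A,I_B$, for small $\veps$ there is $\gamma>0$ with
\begin{equation}\label{agmon}
H_0-\tfrac12|\nabla F|^2\ge\gamma-C\id_{\{F=0\}} .
\end{equation}
For $F_k=\min\{F,k\}$ the eigenvalue equation gives
\[
\re\big\langle e^{F_k}\psi,\big(H_L-E_L-\tfrac12|\nabla F_k|^2\big)e^{F_k}\psi\big\rangle=0 .
\]
If $\tau_0$ is large, then $\|W\id_{\{\varrho<L\}}\|_\infty+|E_L|\le\gamma/2$. Hence $\|e^{F_k}\psi\|\le C$, and we let $k\to\infty$.

Now choose eigenfunctions $\psi$ of $H_L(R)^*=H_L(\bar R)$ and $\psi'$ of $H_{L'}(R)$ which are close to the same normalized ground state of $H_0$. For $L'>L$,
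\begin{equation}\label{HF}
(E_{L'}-E_L)\langle\psi,\psi'\rangle=\langle\psi,W\id_{\{L\le\varrho<L'\}}\psi'\rangle .
\end{equation}
Thus $|E_{L+1}-E_L|\le Ce^{-2\beta L}$ on $|R|=L+1+\tau_0$, and Cauchy's estimate gives \eqref{incr}.
\end{proof}

Consequently $\lim_{L\to\infty}C_{n,L}$ exists. From now on $C_n$ denotes this limit. In Section~\ref{s5} we show that these are the coefficients in \eqref{series}.

\section{Estimates along paths}\label{s3}

In this section and the next one $Z_A=Z_B=1$, and we omit the spin. Then $\varrho=|x|+|y|$, the ground state of $H_0$ is $\psi_0=\pi^{-1}e^{-|x|-|y|}$, and the spectral gap is $3/8$. The operator $-\psi_0^{-1}H_0\psi_0$ generates the diffusion
\[
dx_t=dB^1_t-\hat x_t\,dt,\qquad dy_t=dB_t^2-\hat y_t\,dt ,
\]
where $\hat x=x/|x|$ and $B^1,B^2$ are independent Brownian motions. We use two independent copies with the same starting point, one for $t\ge0$ and one for $t\le0$.

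Let $L$ be large and $T=20L$. We consider starting points with
\begin{equation}\label{start}
|x_0|=L-r,\qquad|y_0|=r\le L/2,\qquad x_0+y_0=(L-h)\n,\qquad|\n|=1,
\end{equation}
so that $0\le h\le2r$.

\subsection{Comparison with straight paths}

Set $\bar x_t=(L-r-|t|)_+\hat x_0$ and $\bar y_t=(r-|t|)_+\hat y_0$. Let $\Lambda\ge1$ be the smallest number such that for all $t$
\begin{equation}\label{Lambda}
|x_t-\bar x_t|+|y_t-\bar y_t|\le\tfrac1{100}\Lambda^{1/3}(\Lambda+|t|)^{2/3},
\end{equation}
and let $\Lambda_1=\Lambda+h+\tau_0$. At time $t$, the interaction $W$ involves $w(u)$ at the four points $u=x_t+y_t$, $x_t$, $y_t$, $0$. To these we assign the lengths $\ell=|\bar x_t|+|\bar y_t|$, $|\bar x_t|$, $|\bar y_t|$, $0$, respectively, and the \emph{depth} $\delta=L-\ell$. For $|t|\le T$ we have $\delta\ge|t|/20$.

\begin{lem}\label{geom}
With absolute constants, $\PP(\Lambda>\lambda)\le Ce^{-c\lambda}$. For $|t|\le T$ each of the four points satisfies
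\begin{align}
|u-\ell\n|&\le C\Lambda_1^{1/3}(\Lambda_1+\delta)^{2/3},\label{G1}\\
L-|u|&\ge(\delta+h)/8-\Lambda .\label{G2}
\end{align}
\end{lem}

\begin{proof}
Let $t\ge0$ and $U_t=x_t-\bar x_t$. The velocity of $\bar x_t$ is minus a subgradient of the convex function $|x|$. Hence the drift of $U_t$ has a non-positive scalar product with $U_t$. Therefore $e^{-k^2t/2}\sinh(k|U_t|)/(k|U_t|)$ is a supermartingale for each $k>0$. Taking $k=M/S$ gives
\[
\PP\Big(\sup_{t\le S}|U_t|\ge M\Big)\le Ce^{-M^2/4S}.
\]
We apply this with $S=2^i\lambda$ and $M=c\,2^{2i/3}\lambda$, sum over $i\ge0$, and argue in the same way for $y_t$. This proves the first claim.

Let $\bar u$ be the point of the straight path which corresponds to $u$. From \eqref{start} we obtain
\[
(L-r)(\hat x_0-\n)+r(\hat y_0-\n)=-h\n,\qquad(L-r)|\hat x_0-\n|^2+r|\hat y_0-\n|^2=2h .
\]
For $u=x_t+y_t$ the depth is $\delta=\min\{|t|,L-r\}+\min\{|t|,r\}$, and these identities give $|\bar u-\ell\n|\le h+2\sqrt{h\delta}$. For the other points $\delta\ge r$, and they give $|\bar u-\ell\n|\le h+\sqrt{2hr}$. Together with \eqref{Lambda} this proves \eqref{G1}.

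Next, $L-|\bar u|\ge\max\{\delta,h-\delta\}$ for the first point, and $L-|\bar u|=\delta\ge h/2$ for the others. In all cases $L-|\bar u|\ge(\delta+h)/3$. Since $|u-\bar u|\le\Lambda/100+\delta/5$, we get \eqref{G2}.
\end{proof}

\subsection{The average over the molecular axis}

Let $g\in\mathbb C$ with $|g|\le8$. Let $\mu=\mu_L$ be holomorphic in $|R|>3L/4$, and assume that $\mu\to1$ uniformly as $L\to\infty$. For a fixed path we define
\[
X=\int_{-T}^TW(x_t,y_t)\id_{\{\varrho_t<L\}}\,dt,\qquad
\cF_g(R)=\frac{\mu(R)}{4\pi}\int_{S^2}g\,W(x_0,y_0)\,e^{gX}\,d\omega .
\]
For $|R|>L+\tau_0-1$, the bounds \eqref{w} and \eqref{G2} give $|X|\le C\Lambda/\tau_0+C\log L$. Thus, if $\tau_0$ is large,
\begin{equation}\label{crude}
\E|\cF_g(R)|\le L^C .
\end{equation}

We need much finer information, which is expressed by the following collision problem. Let $(b_t,\zeta_t)$ be the diffusion on $\R^2\times\R$ with generator $\mathcal L=\Delta_b+\partial_\zeta^2+2\partial_\zeta$. For $\re z>0$ let $v(b,z)=(z^2+|b|^2)^{-1/2}$. For $\re\tau\ge\tau_0/2$ we set
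\begin{equation}\label{f}
\begin{split}
Y&=\lim_{M\to\infty}\Big(\int_0^Mv(b_t,\tau+\zeta_t)\id_{\{\zeta_t>0\}}\,dt-\tfrac12\log4M\Big),\\
f_\tau(b,\zeta)&=\E_{(b,\zeta)}\,e^{gY}.
\end{split}
\end{equation}
The limit and the expectation exist, see Appendix~\ref{app}. Finally let
\[
\cG_g(\tau)=\int_{\R^2}\partial_\tau^j\big[g\,v(b,\tau)f_\tau(b,0)^2\big]\,db,\qquad\chi(\nu)=\nu(1-\nu)^2e^{2\nu}.
\]

\begin{prop}\label{key}
There is an integer $j$ such that the following holds for large $\tau_0$, for $|g|\le8$, and for $R=(L+\tau_0)e^{i\alpha}$ with $|\alpha|\le\pi/2$.

\textup{a)} For all large $L$ and all starting points \eqref{start},
\[
\E\,|\partial_R^j\cF_g(R)|\le CL^{-2}(1+r)^{\re g}(1+h+L|\alpha|)^{-4}.
\]

\textup{b)} If $L\to\infty$ with $\nu=r/L\in(0,1/2)$, $h>0$ and $\eta=L\alpha$ fixed, then
\[
4\pi L^2\,(L\chi(\nu))^{-g}\;\E\,\partial_R^j\cF_g(R)\longrightarrow\cG_g(\tau_0+h+i\eta).
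\]
In particular $|\cG_g(\tau)|\le C|\tau|^{-4}$ for $\re\tau>\tau_0$, and $\cG_g(\tau)$ is holomorphic in $\tau$ and $g$.
\end{prop}

\begin{proof}
We assume $\alpha\ge0$. The other case follows by complex conjugation of the contours. In Steps 1 and 2 the path is fixed, and the constants depend neither on $\tau_0$ nor on $j$.

\emph{Step 1: choice of a contour.} Write $\omega=\cos\Theta\,\n+\sin\Theta\,\mathbf m$, where $\mathbf m\perp\n$ is a unit vector and $\Theta=\theta\in[0,\pi]$. Then $w(u)=q^{-1/2}$, where
\[
q=(R\omega-u)\cdot(R\omega-u)
\]
is formed with the bilinear scalar product. Put
\[
\sigma=\tau_0+L\alpha+L\theta,\qquad D=\sigma+\Lambda+h,
\]
and let $A$ be a large absolute constant. If $L\alpha\ge A\Lambda_1$, we move the contour to $\Theta=\theta+i\sin\theta$ and call every $\theta$ \emph{regular}. Otherwise we keep the real contour and call $\theta$ regular if $\sigma\ge4A\Lambda_1$. In the second case regular angles satisfy $\theta\ge2\alpha$.

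We claim that for regular $\theta$
\begin{equation}\label{factors}
|R-\ell e^{\pm i\Theta}|\ge c(\delta+\sigma).
\end{equation}
This is clear for $\ell\le L/6$. Otherwise we compare arguments and moduli. For the lower sign the arguments differ by $\alpha+\theta\le3\pi/2$, and the moduli by at least $\tau_0+\delta-CL\theta$. For the upper sign the arguments differ by $|\alpha-\theta|$. On the real contour this is at least $(\alpha+\theta)/3$, and the moduli differ by $\tau_0+\delta$. On the moved contour the moduli differ by at least $\tau_0+\delta+cL\sin\theta$, and $|\alpha-\theta|+\sin\theta\ge c(\alpha+\theta)$. This proves \eqref{factors}.

The product of the two numbers $R-\ell e^{\pm i\Theta}$ is the value of $q$ at $u=\ell\n$. We have $|R\omega-\ell\n|\le C(\delta+\sigma)$. Since $\sigma\ge A\Lambda_1$, the bound \eqref{G1} gives $|u-\ell\n|\le CA^{-1/3}(\delta+\sigma)$. So for large $A$
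\begin{equation}\label{reg}
|q|\ge c(\delta+\sigma)^2\qquad\text{for regular }\theta .
\end{equation}
The same estimate holds when $|R|$ is increased at fixed $\alpha$. For very large $|R|$ the change of contour is justified by Cauchy's theorem. By continuation along the ray $\arg R=\alpha$, it is therefore justified at our point $R$.

The bound \eqref{reg} persists if $R$ is varied in a disc of radius $c\sigma$. For regular $\theta$ we have $D\le2\sigma$.

If $\theta$ is not regular, then $\omega$ is real and $D\le C\Lambda_1$. Only points with $|u|\le L$ enter $\cF_g$. For these, \eqref{G2} gives
\[
|R|-|u|\ge\max\{\tau_0,(\delta+h)/8-\Lambda\}.
\]
We can thus vary $R$ in a disc of radius $\frac12\max\{\tau_0,h/8-\Lambda\}$, which is at least $cD/\Lambda$.

In summary, for each $\theta$ the integrand of $\cF_g$ is holomorphic in the disc of radius $cD/\Lambda$ around $R$. On this disc
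\begin{equation}\label{wbound}
|w(u)|\le\frac C{\max\{\tau_0,\ \delta/8-\Lambda\}} .
\end{equation}

\emph{Step 2: the size of $X$.} All estimates in this step hold on the disc just found. By \eqref{wbound} and $\delta\ge|t|/20$, for $S\ge2$ the times $|t|\le S$ contribute at most $C\Lambda/\tau_0+C\log S$ to $|X|$.

Now let $|t|\ge S\ge A'D$, with a large absolute constant $A'$. Then $\varrho_t<L$ by \eqref{Lambda}. Moreover $R\omega-u=\delta\n+\mathcal O(D^{1/3}\delta^{2/3})$ by \eqref{G1}. Hence
\[
w(u)=\delta^{-1}+\mathcal O(D^{1/3}|t|^{-4/3}).
\]
The sign of the root is the stated one, because $q/(R-\ell)^2$ stays close to $1$ as $|R|$ increases. The alternating sum of $\delta^{-1}$ over the four points equals
\[
\overline W_t=\frac1{2|t|}-\frac1{r+|t|}-\frac1{L-r+|t|}+\frac1L\qquad\text{for }|t|\le r,
\]
and it vanishes for $|t|\ge r$. Therefore
\begin{equation}\label{tail}
\int_{S\le|t|\le T}W(x_t,y_t)\,dt=\int_{S\le|t|\le r}\overline W_t\,dt+\mathcal O\big((D/S)^{1/3}\big).
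\end{equation}
For $S\le r$ the integral on the right is
\begin{equation}\label{eik}
\log\frac rS-2\log\frac{2r}{r+S}-2\log\frac L{L-r+S}+\frac{2(r-S)}L .
\end{equation}
For every $S\ge2$ it is thus $\log(1+r)+\mathcal O(\log S)$. Choosing $S=A'D$, we conclude that
\begin{equation}\label{expX}
|e^{gX}|\le(1+r)^{\re g}\,D^{C_1}e^{C\Lambda/\tau_0},
\end{equation}
with an absolute constant $C_1$.

\emph{Step 3: proof of \textup{a)}.} Fix $j\ge C_1+6$. We have $|W(x_0,y_0)|\le C$ and $|\sin\Theta\,d\Theta|\le C\theta\,d\theta$. Cauchy's estimate on the discs of Step 1 gives
\begin{align*}
|\partial_R^j\cF_g(R)|&\le C\Lambda^je^{C\Lambda/\tau_0}(1+r)^{\re g}\int_0^\pi D^{-6}\,\theta\,d\theta\\
&\le C\Lambda^je^{C\Lambda/\tau_0}(1+r)^{\re g}L^{-2}(1+h+L\alpha)^{-4}.
\end{align*}
By Lemma~\ref{geom}, the factor $\Lambda^je^{C\Lambda/\tau_0}$ has a bounded second moment if $\tau_0$ is large. This proves a).

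\emph{Step 4: proof of \textup{b)}.} Steps 1 and 2 remain valid if $\Lambda$ is replaced by the larger number $\Lambda+\eta$. With this choice the contour is not moved. Substitute $b=L\theta\mathbf m\in\R^2$, so that $L^2d\omega$ tends to $db$. By Step 3, the $j$-th derivative of the integrand, divided by $(L\chi(\nu))^g$, has a second moment bounded by $C(1+|b|)^{-12}$. It therefore suffices to find the limit in probability of $W(x_0,y_0)e^{gX}$ for fixed $b$, uniformly for $\tau=R-L$ in a small disc.

We keep $\n$, $B^1$ and $B^2$ fixed. Since $\hat x_0,\hat y_0\to\n$, we have $x_t-x_0\to B_t^1-|t|\n$ and $y_t-y_0\to B_t^2-|t|\n$, locally uniformly in $t$. Hence
\[
L-\varrho_t\to\zeta_t:=2|t|-\n\cdot(B^1_t+B^2_t),\qquad w(x_t+y_t)\to v(b_t,\tau+h+\zeta_t),
\]
where $b_t$ is $b$ minus the transverse part of $B^1_t+B_t^2$. On each half of the time axis, $(b_t,\zeta_t)$ is the diffusion with generator $\mathcal L$, started at $(b,0)$. The other three terms of $W$ tend to zero. Since $\zeta_t\ne0$ for almost every $t$, the part of $X$ with $|t|\le S$ converges to the corresponding integral of $v\id_{\{\zeta_t>0\}}$.

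For fixed $S$, the expression \eqref{eik} equals $\log(L\chi(\nu))-\log4S+o(1)$. Now let $S\to\infty$, using \eqref{tail} and the tightness of $\Lambda$. We find that $X-\log(L\chi(\nu))$ converges in probability to the sum of two independent copies of $Y$, with parameter $\tau+h$. This proves the limit in b). The last assertions follow from a) and the locally uniform bounds above.
\end{proof}

We fix $j$ and $\tau_0$, with $\tau_0$ large enough also for Appendix~\ref{app}. There we prove the following formula.

\begin{prop}\label{collision}
For $|g|<8$ and $\tau_1>\tau_0$,
\[
\frac{(-2)^{-j}}{2\pi i}\int_{\tau_1-i\infty}^{\tau_1+i\infty}e^{2\tau}\cG_g(\tau)\,d\tau=\frac{2\pi}{\Gamma(g/2)^2}.
\]
\end{prop}

\section{The hydrogen molecule}\label{s4}

\subsection{The derivative with respect to the cutoff}

For $g=\pm1$ define
\[
\Phi_g(L,R)=-\partial_LE_L(-gR),\qquad\text{so that}\qquad\Phi_{-g}(L,R)=\Phi_g(L,-R).
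\]
By \eqref{w}, $W$ changes sign under $(R,\omega)\mapsto(-R,-\omega)$. Hence $E_L(-gR)$ is the eigenvalue of $H=H_0-gW\id_{\{\varrho<L\}}$.

Let $\psi_L$ be its eigenfunction. Since $H$ is complex symmetric, the left eigenfunction in \eqref{HF} is $\overline{\psi_L}$. The potential is in the Kato class, uniformly in the parameters. So $e^{-H}$ is bounded from $L^2$ to $L^\infty$, and the eigenfunctions are locally equicontinuous \cite{Si}. Since $\psi_L$ is $L^2$--continuous in $L$, it is jointly continuous in $(L,x,y)$. Thus \eqref{HF} shows that the derivative exists and
\begin{equation}\label{flux}
\Phi_g(L,R)=\frac{\int gW\psi_L^2\,dS_L}{\int\psi_L^2\,dx\,dy},
\end{equation}
where $dS_L$ is the surface measure on $\{\varrho=L\}$ defined by $dx\,dy=dS_L\,dL$.

\begin{lem}\label{repr}
There is a function $\mu$ as in Section~\ref{s3} such that for large $L$ and $|R|>L+\tau_0-1$
\[
\Phi_g(L,R)=16e^{-2L}\int_0^{L/2}\!dr\int_0^{2r}\!dh\;r(L-r)(L-h)\,\E\cF_g(R)+\mathcal O(e^{-(2+c)L}).
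\]
\end{lem}

\begin{proof}
Write $E=E_L(-gR)$, and let $\Pi$ be the corresponding spectral projection of $H$. The perturbation is small compared with the gap $3/8$. Therefore
\[
e^{-TH}\psi_0=e^{-TE}\Pi\psi_0+\mathcal O(e^{-T/4})
\]
in $L^2$, and by the smoothing property of $e^{-H}$ also in $L^\infty$. Moreover,
\[
(\Pi\psi_0)^2=\langle\psi_0,\Pi\psi_0\rangle\,\psi_L^2\Big/\int\psi_L^2 .
\]

Let $E'$ and $\Pi'$ be the same objects for the cutoff $L/2$. They are holomorphic in $|R|>3L/4$. There $|W|\le C|x||y|L^{-3}$ on $\{\varrho<L/2\}$, which gives $E'=\mathcal O(L^{-3})$ and $\Pi'\psi_0=\psi_0+\mathcal O(L^{-3})$. By Lemma~\ref{decay}, $\|(H-E')\Pi'\psi_0\|\le Ce^{-cL}$. It follows that $E-E'$ and $\langle\psi_0,(\Pi-\Pi')\psi_0\rangle$ are $\mathcal O(e^{-cL})$.

We take $\mu=e^{2TE'}/\langle\psi_0,\Pi'\psi_0\rangle=1+\mathcal O(L^{-2})$. Since $T=20L$, formula \eqref{flux} becomes
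\[
\Phi_g=\mu\,\big(1+\mathcal O(e^{-cL})\big)\int gW\,(e^{-TH}\psi_0)^2\,dS_L+\mathcal O(L^5e^{-5L}).
\]
By the Feynman--Kac formula, $(e^{-TH}\psi_0)^2=\psi_0^2\,\E e^{gX}$. The average over simultaneous rotations of $x_0$ and $y_0$ can be replaced by the average over $\omega$. In the variables \eqref{start}, the measure $\psi_0^2\,dS_L$ is $8r(L-r)(L-h)e^{-2L}\,dr\,dh$. The part $|y_0|>L/2$ gives the same contribution by symmetry. Finally, \eqref{crude} allows us to absorb the factor $1+\mathcal O(e^{-cL})$ into the error term.
\end{proof}

The error term is holomorphic in $R$, so its derivatives on $|R|=L+\tau_0$ obey the same bound. Let $\gamma_L$ be the right half of this circle, oriented upwards. Proposition~\ref{key} a) gives
\begin{equation}\label{Phibound}
|\partial_R^j\Phi_g(L,R)|\le CL^{2+g}e^{-2L}(1+L|\alpha|)^{-2}\qquad\text{on }\gamma_L .
\end{equation}
Proposition~\ref{key} b) and dominated convergence in $(\nu,h)$ give, for fixed $\eta=L\alpha$,
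\[
L^{-2-g}e^{2L}\,\partial_R^j\Phi_g(L,R)\longrightarrow\frac4\pi J_g\int_0^\infty\cG_g(\tau_0+h+i\eta)\,dh .
\]
Here $J_g=\int_0^{1/2}\nu(1-\nu)\chi(\nu)^g\,d\nu$, that is,
\[
J_1=\int_0^{1/2}\nu^2(1-\nu)^3e^{2\nu}\,d\nu=\frac{65e-176}{32},\qquad J_{-1}=\int_0^{1/2}\frac{e^{-2\nu}}{1-\nu}\,d\nu .
\]

Suppose that $\varphi_L$ is uniformly bounded on $\gamma_L$ and tends to $e^{2(\tau_0+i\eta)}$ for each fixed $\eta=L\alpha$. We apply dominated convergence once more, and then Proposition~\ref{collision} with $\tau_1=\tau_0+h$. Since $\int_0^\infty e^{-2h}dh=1/2$, we obtain
\begin{equation}\label{main}
\frac{(-2)^{-j}}{2\pi i}\int_{\gamma_L}\varphi_L\,\partial_R^j\Phi_g\,dR=\big(K_g+o(1)\big)L^{2+g}e^{-2L},\qquad K_g=\frac{4J_g}{\Gamma(g/2)^2}.
\end{equation}
Explicitly, $K_1=4J_1/\pi$ and $K_{-1}=J_{-1}/\pi$.

\subsection{Proof of Theorem~\ref{thm1}}

Fix a large $L_0$. Then
\[
(-1)^nC_n=(-1)^nC_{n,L_0}+\int_{L_0}^\infty\phi_n(L)\,dL,\qquad|C_{n,L_0}|\le C(L_0+\tau_0)^n,
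\]
where $\phi_n(L)$ is the coefficient of $R^{-n}$ in $\Phi_1(L,R)$. Integrating by parts $j$ times,
\[
\phi_n(L)=\frac{(-1)^j(n-1)!}{(n+j-1)!}\,\frac1{2\pi i}\oint_{|R|=L+\tau_0}R^{n+j-1}\,\partial_R^j\Phi_1(L,R)\,dR .
\]
By \eqref{Phibound}, the integral of $|\partial_R^j\Phi_1|$ is $\mathcal O(L^3e^{-2L})$ over the right half circle. Over the left half it is $\mathcal O(Le^{-2L})$, because $\Phi_1(L,-R)=\Phi_{-1}(L,R)$. Hence
\[
|\phi_n(L)|\le Cn^{-j}(L+\tau_0)^{n+j+2}e^{-2L}.
\]
By the concentration of the Gamma distribution, the range $|2L-n|>n^{2/3}$ therefore contributes $o((n+2)!\,2^{-n})$.

In the remaining range we have $n/L\to2$, and we apply \eqref{main} with $\varphi_L=(R/L)^{n+j-1}$. The left half circle is smaller by a factor $L^{-2}$. Thus $\phi_n(L)=(K_1+o(1))L^{n+2}e^{-2L}$, uniformly in this range. Integration over $L$ yields
\[
(-1)^nC_n=\big(K_1+o(1)\big)\frac{(n+2)!}{2^{n+3}},\qquad\frac{K_1}8=\frac{65e-176}{64\pi}.
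\]
This completes the proof.\qed

\subsection{Proof of Theorem~\ref{thm2}}

For $1<s<2$ we have
\[
\mathcal B(s)=\mathcal B_0(s)+\int_{L_0}^\infty dL\;\frac{(-s)^{-j}}{2\pi i}\oint_{|R|=L+\tau_0}e^{sR}\,\partial_R^j\Phi_{-1}(L,R)\,dR ,
\]
where $\mathcal B_0$ is the entire function formed with the coefficients $C_{n,L_0}$. The interchange of summation and integration is justified by \eqref{Phibound}. On the left half circle $|e^{sR}|\le1$, so its total contribution stays bounded. On the right half we apply \eqref{main} with $\varphi_L=e^{s(R-L)}$. The integrand in $L$ is then $\mathcal O(Le^{-(2-s)L})$, and it equals $(K_{-1}+o(1))Le^{-(2-s)L}$ as $L\to\infty$ and $s\to2$. Hence $(2-s)^2\mathcal B(s)\to K_{-1}$.\qed

\section{Many--electron atoms}\label{s5}

We now prove Theorem~\ref{thm3}. Since $C_{n,0}=0$, summing \eqref{incr} over integers $L$ gives $|C_n|\le Cn!/(2\beta)^n$.

Let $R>0$ be large, let $\veps>0$ be small, and put $L=\lfloor(1-\veps)R\rfloor$. Each set $\cC$ of $Z_A$ electrons assigned to the first nucleus defines a function $\varrho_\cC$ as in Section~\ref{s2}. If $\cC\ne\cC'$, there are $i\in\cC\setminus\cC'$ and $k\in\cC'\setminus\cC$. Then
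\[
\varrho_\cC+\varrho_{\cC'}\ge|p_i|+|p_k-R\omega|+|p_k|+|p_i-R\omega|\ge2R .
\]
So the sets $\{\varrho_\cC<R\}$ are disjoint. Put $\varrho_*=\min_\cC\varrho_\cC$. Antisymmetric functions supported in $\{\varrho_*\le L\}$ can be identified with states of the two atoms supported in $\{\varrho\le L\}$. On these states $H(R)-E_A-E_B$ has the same Rayleigh quotient as $H_L(R)$.

\subsection{Upper bound}

Cut off a ground state of $H_L(R)$ between $\varrho=L-1$ and $\varrho=L$. Lemma~\ref{decay} and the IMS formula give
\begin{equation}\label{upper}
E(R)-E_A-E_B\le E_L(R)+Ce^{-2\beta L}.
\end{equation}
The right side tends to zero as $R\to\infty$.

\subsection{Lower bound}

On functions supported in $\{\varrho_*>(1-2\veps)R\}$ we have
\begin{equation}\label{outside}
H(R)\ge E_A+E_B+c
\end{equation}
for large $R$. To see this, localize each electron within distance $R/5$ of one of the nuclei, or at distance at least $R/10$ from both. The terms with two neutral atoms vanish on the given support. Up to $\mathcal O(1/R)$, every other term is bounded below by the energy of a non-neutral distribution, or of a distribution of fewer than $N$ electrons. These energies exceed $E_A+E_B$, by Condition 1) and Zhislin's theorem \cite{Z}.

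Let $F_\cC$ be the weight in \eqref{agmon} for the assignment $\cC$. Put $L'=(1-3\veps)R$ and $F_*=\min\{\beta L',\min_\cC F_\cC\}$. This function is constant on $\{\varrho_*>(1-2\veps)R\}$. On $\{\varrho_\cC<L\}$ it equals $\min\{\beta L',F_\cC\}$, and the interaction there is $\mathcal O(1/R)$. We combine \eqref{agmon} and \eqref{outside} by a partition of unity in $\varrho_*$, with localization error $\mathcal O(R^{-2})$. Using \eqref{upper}, we get
\[
H(R)-E(R)-\tfrac12|\nabla F_*|^2\ge c-C\id_{\{F_*=0\}} .
\]
As in Lemma~\ref{decay}, a normalized ground state $\Psi$ of $H(R)$ then satisfies $\|e^{F_*}\Psi\|\le C$. Cutting it off between $\varrho_*=L-1$ and $\varrho_*=L$ gives
\begin{equation}\label{lower}
E(R)-E_A-E_B\ge E_L(R)-Ce^{-2\beta L'}.
\end{equation}

\subsection{Truncation of the series}

Let $n_0=\lfloor2\kappa R\rfloor$, $\Delta_{n,l}=C_{n,l+1}-C_{n,l}$ and $t_l=l+1+\tau_0$. Then
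\[
-E_L(R)-\sum_{n\le n_0}\frac{C_n}{R^n}=\sum_{l<L}\sum_{n>n_0}\frac{\Delta_{n,l}}{R^n}-\sum_{l\ge L}\sum_{n\le n_0}\frac{\Delta_{n,l}}{R^n}.
\]
In the first sum $t_l/R\le1-\veps/2$. In the second we use $(t_l/R)^n\le1+(t_l/R)^{n_0}$. By \eqref{incr}, the modulus of the right side is at most
\[
CR\Big(e^{-2\beta L}+\sum_{l\ge0}\frac{t_l^{n_0}}{R^{n_0}}e^{-2\beta t_l}\Big)\le CR\Big(e^{-2\beta L}+\frac{n_0!}{(2\beta R)^{n_0}}\Big).
\]
By Stirling's formula the last term is at most $C\sqrt R\,e^{-n_0}(\kappa/\beta)^{n_0}$. We may take $\beta$ arbitrarily close to $\kappa$ and $\veps$ arbitrarily small. Together with \eqref{upper} and \eqref{lower}, this proves the second estimate of Theorem~\ref{thm3}.

Finally, for fixed $k$ the terms with $k<n\le n_0$ add up to $\mathcal O(R^{-k-1})$. So the numbers $C_n$ of Section~\ref{s2} are the coefficients in \eqref{series}.\qed

\appendix

\section{The collision constant}\label{app}

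We prove Proposition~\ref{collision}. Throughout, $z=\tau+\zeta$ and
\[
\xi=z+\sqrt{z^2+|b|^2}.
\]
For $\re z>0$ the modulus $|\xi|$ is comparable to $|z|+|b|$. Moreover,
\[
\partial_z\log\xi=v,\qquad|v|\le\frac1{\re z},\qquad|\nabla v|\le\frac C{(\re z)^2}.
\]

\subsection{The truncated solution}

Let $\zeta\ge0$. Define $\Lambda$ as in \eqref{Lambda}, now by the distance of $(b_t,\zeta_t)$ from the line $(b,\zeta+2t)$. It again has an exponential tail. We bound $v$ by $C/\tau_0$ for $t\le C\Lambda$, and use the gradient bound for larger $t$. This gives
\begin{equation}\label{innercomp}
\int_0^Mv(b_t,\tau+\zeta_t)\id_{\{\zeta_t>0\}}\,dt=\frac12\log\frac{\xi(b,z+2M)}{\xi(b,z)}+\mathcal O(1+\Lambda/\tau_0).
\end{equation}
The error converges as $M\to\infty$. For fixed $\Lambda$ it tends to zero as $\zeta\to\infty$, uniformly in $b$. Hence the limit and the expectation in \eqref{f} exist.

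Both sides of the formula in Proposition~\ref{collision} are holomorphic in $g$. It is therefore enough to consider real $g=2a$ with $3<a<4$. Then \eqref{innercomp} gives
\begin{equation}\label{fbounds}
|f_\tau|\le C|\xi|^{-a}\quad\text{for }\zeta\ge0,\qquad\xi^af_\tau\to1\quad\text{as }\zeta\to\infty,
\end{equation}
uniformly in $b$. By the Markov property,
\[
(\mathcal L+gv\id_{\{\zeta>0\}})f_\tau=0 .
\]
For $\zeta<0$, the function $f_\tau(\cdot,\zeta)$ is the convolution of $f_\tau(\cdot,0)$ with the law of $b_t-b$ at the hitting time of $\zeta=0$. It is thus bounded in $L^2(\R^2)$. For $\zeta\ge-2$ this law has a uniform exponential tail, so $|f_\tau|\le C(|\tau|+|b|)^{-a}$. By interior elliptic estimates, $\nabla f_\tau$ satisfies the same $L^2$ bound, and the same pointwise bound for $\zeta\ge-1$.

In particular, $G(\tau)=\int gv(b,\tau)f_\tau(b,0)^2\,db$ is holomorphic and of order $|\tau|^{1-2a}\cdot|\tau|$ at most, and $\cG_g=\partial_\tau^jG$. After $j$ integrations by parts, it remains to show that
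\begin{equation}\label{goal}
\int_{\tau_1-i\infty}^{\tau_1+i\infty}e^{2\tau}G(\tau)\,d\tau=\frac{4\pi^2i}{\Gamma(a)^2}.
\end{equation}

\subsection{Parabolic solutions}

A function $F(\xi)$ solves $(\mathcal L+gv)F=0$ if
\[
\xi F''+(1+\xi)F'+aF=0 .
\]
This is the classical separation of the Coulomb problem in parabolic coordinates. For $\pm\im\tau\ge0$ we use the solutions
\[
F_\pm(\xi)=\frac1{\Gamma(a)}\int_0^{\infty e^{\mp i\pi/4}}e^{-p\xi}\,p^{a-1}(1-p)^{-a}\,dp=\xi^{-a}\big(1+\mathcal O(1/\xi)\big).
\]
For real $\xi$, the difference $F_+-F_-$ is a loop integral around $p=1$. Hankel's formula gives
\begin{equation}\label{stokes}
F_+-F_-=-\frac{2\pi i}{\Gamma(a)^2}\,e^{-\xi}\xi^{a-1}\big(1+\mathcal O(1/\xi)\big).
\end{equation}
Both asymptotic formulas may be differentiated.

We claim that for $\zeta\ge1$ and $\pm\im\tau\ge0$
\begin{equation}\label{close}
|f_\tau-F_\pm|+|\nabla(f_\tau-F_\pm)|\le Ce^{-3\zeta/2}|\xi|^{-a}.
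\end{equation}
Let $t_*$ be the hitting time of $\{\zeta=0\}$, so that $\PP(t_*<\infty)=e^{-2\zeta}$. Let $\xi_t$ be the value of $\xi$ along the diffusion. For $t\le t_*$ we have $|\xi(b,z+2t)|\le C(1+\Lambda/\tau_0)|\xi_t|$. So \eqref{innercomp} implies
\[
\Big|\xi_t^{-a}\exp\Big(g\int_0^tv\Big)\Big|\le C|\xi_0|^{-a}e^{C\Lambda/\tau_0}.
\]
The process $(f_\tau-F_\pm)(b_t,\zeta_t)\exp(g\int_0^tv)$, stopped at $t_*$, is therefore a uniformly integrable martingale. By \eqref{fbounds} it tends to zero on $\{t_*=\infty\}$. Hence
\[
|f_\tau-F_\pm|\le C|\xi_0|^{-a}\,\E\big[e^{C\Lambda/\tau_0};\,t_*<\infty\big].
\]
For large $\tau_0$, H\"older's inequality bounds the expectation by $Ce^{-3\zeta/2}$. Interior estimates give the gradient bound, and \eqref{close} follows.

\subsection{Wronskians}

For functions of $(b,z)$, with $z$ on a horizontal line, put
\[
\cW(\phi,\psi)=e^{2z}\int_{\R^2}(\phi\,\partial_z\psi-\psi\,\partial_z\phi)\,db .
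\]
Then $\partial_z\cW(\phi,\psi)=e^{2z}\int(\phi\mathcal L\psi-\psi\mathcal L\phi)\,db$. The quantities
\[
P_\pm(\tau)=\cW(f_\tau,F_\pm),\qquad\pm\im\tau\ge0,
\]
are therefore independent of $\zeta\ge0$. Evaluating them at $\zeta=0$, we see that they are holomorphic in $\tau$ and continuous up to the real axis. We also see that they tend to zero as $\im\tau\to\pm\infty$.

Let $\tau'=\tau+\veps$ with $\veps>0$, and regard $f_\tau$ and $f_{\tau'}$ as functions of $(b,z)$. Their Wronskian vanishes as $\re z\to-\infty$. So for $\re z>\re\tau'$
\[
\cW(f_\tau,f_{\tau'})=\int_\tau^{\tau'}dz'\,e^{2z'}\int gv\,f_\tau f_{\tau'}\,db .
\]
On the other hand,
\[
P_\pm(\tau)-P_\pm(\tau')=\cW(f_\tau,f_{\tau'})+\cW(f_\tau-f_{\tau'},\,F_\pm-f_{\tau'}).
\]
By \eqref{close} the last term is $\mathcal O(e^{2\zeta}e^{-3\zeta})$, and it vanishes as $\zeta\to\infty$. Letting $\veps\to0$, we obtain
\[
P_\pm'(\tau)=-e^{2\tau}G(\tau).
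\]
We use $P_+$ on the upper half of the line of integration in \eqref{goal}, and $P_-$ on the lower half. The left side of \eqref{goal} then equals
\[
P_+(\tau_1)-P_-(\tau_1)=\cW(f_{\tau_1},F_+-F_-).
\]
We evaluate this as $z\to\infty$. By \eqref{stokes}, \eqref{close} and $\partial_z\xi=\xi v$,
\[
\cW(f_{\tau_1},F_+-F_-)=\frac{2\pi i}{\Gamma(a)^2}\,\big(1+o(1)\big)\int_{\R^2}e^{2z-\xi}\,v\,db .
\]
With $\rho=\sqrt{z^2+|b|^2}$, the last integral is $2\pi\int_z^\infty e^{z-\rho}\,d\rho=2\pi$. This proves \eqref{goal}, and with it Proposition~\ref{collision}.\qed

\begin{thebibliography}{99}

\bibitem{Ag} S.~Agmon, \emph{Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations}, Princeton University Press, 1982.

\bibitem{Ah} R.~Ahlrichs, Convergence properties of the intermolecular force series ($1/R$-expansion), \emph{Theoret. Chim. Acta} 41 (1976), 7--15.

\bibitem{AS} I.~Anapolitanos and I.~M.~Sigal, Long-range behavior of the van der Waals force, \emph{Comm. Pure Appl. Math.} 70 (2017), 1633--1671.

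\bibitem{BHHV} J.-M.~Barbaroux, M.~C.~Hartig, D.~Hundertmark and S.~Vugalter, Van der Waals--London interaction of atoms with pseudo-relativistic kinetic energy, arXiv preprint (2019).

\bibitem{BW} C.~M.~Bender and T.~T.~Wu, Anharmonic oscillator. II. A study of perturbation theory in large order, \emph{Phys. Rev. D} 7 (1973), 1620--1636.

\bibitem{BZ} E.~Br\'ezin and J.~Zinn-Justin, Expansion of the $\mathrm H_2^+$ ground state energy in inverse powers of the distance between the two protons, \emph{J. Physique Lett.} 40 (1979), 511--512.

\bibitem{DL} A.~Dalgarno and J.~T.~Lewis, The representation of long range forces by series expansions. I, \emph{Proc. Phys. Soc. A} 69 (1956), 57--64.

\bibitem{GP} L.~P.~Gor'kov and L.~P.~Pitaevskii, The splitting energy of hydrogen molecule terms, \emph{Sov. Phys. Dokl.} 8 (1964), 788--790.

\bibitem{GGHS} S.~Graffi, V.~Grecchi, E.~M.~Harrell and H.~J.~Silverstone, The $1/R$ expansion for $\mathrm H_2^+$: analyticity, summability, and asymptotics, \emph{Ann. Physics} 165 (1985), 441--483.

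\bibitem{HS} E.~Harrell and B.~Simon, The mathematical theory of resonances whose widths are exponentially small, \emph{Duke Math. J.} 47 (1980), 845--902.

\bibitem{HF} C.~Herring and M.~Flicker, Asymptotic exchange coupling of two hydrogen atoms, \emph{Phys. Rev.} 134 (1964), A362--A366.

\bibitem{K} T.~Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.

\bibitem{LT} E.~H.~Lieb and W.~E.~Thirring, Universal nature of van der Waals forces for Coulomb systems, \emph{Phys. Rev. A} 34 (1986), 40--46.

\bibitem{MB} J.~Mitroy and M.~W.~J.~Bromley, Higher-order $C_n$ dispersion coefficients for hydrogen, \emph{Phys. Rev. A} 71 (2005), 032709.

\bibitem{MS} J.~D.~Morgan III and B.~Simon, Behavior of molecular potential energy curves for large nuclear separations, \emph{Int. J. Quantum Chem.} 17 (1980), 1143--1166.

\bibitem{Si} B.~Simon, Schr\"odinger semigroups, \emph{Bull. Amer. Math. Soc.} 7 (1982), 447--526.

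\bibitem{Y} R.~H.~Young, Divergence of the $R^{-1}$ expansion for the second-order H--H interaction, \emph{Int. J. Quantum Chem.} 9 (1975), 47--50.

\bibitem{Z} G.~M.~Zhislin, A study of the spectrum of the Schr\"odinger operator for a system of several particles, \emph{Trudy Moskov. Mat. Ob\v s\v c.} 9 (1960), 81--120.

\end{thebibliography}

\end{document}
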